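\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nat}{\mathbb{N}_0}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\Sk}{\mathrm{S}}
\newcommand{\XS}{\mathrm{XS}}
\newcommand{\Pol}{\mathrm{P}}
\newcommand{\FOM}{\mathrm{FOM}}
\newcommand{\FFOM}{\mathrm{FFOM}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\rem}{\mathrm{rm}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\one}{\mathrm{one}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\mask}{\mathrm{mask}}
\newcommand{\pow}{\mathrm{pow}}
\newcommand{\CODE}{\mathrm{CODE}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem A}
\newtheorem{stat}{Statement}[subsection]
\newtheorem*{conseq}{Consequence}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{A Short Proof of Volkov's Theorems on Superpositions\\
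of Simple Arithmetic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{An Overview of Known Results}

Classes of recursive functions are usually defined with some form of
recursion or summation. A.~Grzegorczyk~\cite{gzh} asked when superposition
alone is enough. For the Kalmar elementary functions the answer is very
simple. S.~Mazzanti~\cite{maz02} showed that addition, truncated
subtraction, division and $2^x$ generate this class, and
S.\,S.~Marchenkov~\cite{mar} gave a concise proof by eliminating bounded
summation. M.~Prunescu, L.~Sauras-Altuzarra and J.\,M.~Shunia~\cite{pss}
reduced the basis to addition, remainder and $2^x$. In these results
exponentials may be nested to any depth.

S.\,A.~Volkov~\cite[Chapter~1]{volkov} determined what can be expressed when
the nesting is restricted and bitwise conjunction is allowed. His main
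theorem says that formulas with one level of exponentiation define exactly
the class $\XS$, the exponential expansion of the class $\Sk$ of Skolem
elementary functions~\cite{skolem}. He also described the formulas of every
greater height, and found a basis of five functions in the class $\FFOM$ of
uniform $\TC$ functions. Later Mazzanti~\cite{maz12,maz15,maz20} constructed
bases in $\TC$ and other complexity classes by eliminating concatenation
recursion on notation. For the theorem on $\XS$ we know of no proof other
than Volkov's.

\subsection{General Description of the Paper}

We give a short proof of the theorem on $\XS$, and obtain the other two
theorems of \cite[Chapter~1]{volkov} by the same argument. The remaining
chapters of \cite{volkov} concern different problems and are not considered.

The main work in \cite{volkov} is the construction of a formula for a given
function of $\XS$. There a normal form theorem for $\Sk$ is used to pass to a
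class of predicates closed under counting, and each predicate is represented
by its truth table. The table has to be rearranged whenever variables are
permuted, identified or fixed. The construction takes eleven auxiliary
functions, and a second induction is needed for $\FFOM$.

Instead of tabulating a function, we show that it can be applied
coordinatewise to \emph{arbitrary} vectors packed into integers. This
property follows by induction directly on the definition of $\Sk$
(Statement~\ref{st:vector}). Superposition of functions becomes substitution
of formulas, so no table is ever rearranged. A bounded sum is computed by
copying the vectors, masking, and taking one remainder. One more remainder
turns a vector of binary digits into the number with those digits. The
auxiliary functions are two finite series and a comparison mask. No normal
form for $\Sk$ and no lemma of \cite{volkov} is assumed.

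The individual devices are not new. Computing with packed vectors goes back
at least to Pratt and Stockmeyer~\cite{ps}. Comparison by a guard digit is
familiar from \cite{fw} and is used in \cite{volkov}. For uses of division
and masks in evaluating polynomials see \cite{lz}. To our recollection,
lifting functions to packed arrays also underlies Mazzanti's elimination of
concatenation recursion, and we claim no priority for that idea. From
\cite{volkov} we take the translation of majority formulas into $\Sk$, the
truncation of exponents, the spreading of digits in
Statement~\ref{st:param}, and the two identities in
Section~\ref{sec:functions}. All are proved below in the form we need. What
is offered as new is the direct induction for $\Sk$ and the derivation of the
three theorems from it.

The only external input is Theorem~A below, on arithmetic in uniform $\TC$.
As in \cite{volkov}, it serves to show that the formulas do not lead out of
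the classes considered. It plays no part in the construction of formulas.

\subsection{Summary of the Main Results}

\subsubsection*{Basic definitions}

Functions are total on $\nat=\{0,1,2,\ldots\}$, and polynomials have
coefficients in $\nat$. A tuple of variables is written $\tilde x$.
Superposition includes permuting and identifying variables and adding dummy
ones, and $[\Phi]$ is the closure of $\Phi$ under superposition.

We write $x\dm y=\max(x-y,0)$, $[x/y]$ for the integer quotient,
$\rem(x,y)=x\dm y[x/y]$, and $x\wedge y$ for bitwise conjunction. The binary
digit of $x$ of weight $2^y$ is $x\langle y\rangle$, and $\len(x)$ is the
number of binary digits of $x$. By convention $[x/0]=[\log_2 0]=\len(0)=0$
and $0^0=1$. The truth value, $0$ or $1$, of a condition $\rho$ is
$\chi(\rho)$.

The class $\Sk$ is generated from $0$, $x+1$, $x\dm y$ by superposition and
by bounded summation $f(x,\tilde z)=\sum_{y<x}g(y,\tilde z)$. (Sums over
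$y\leq x$ give the same class.) The set of predicates $\rho$ with
$\chi(\rho)\in\Sk$ is $\Sk_*$. The class $\XS$ consists of the functions $f$
such that $f(\tilde x)\langle y\rangle\in\Sk$ and
$f(\tilde x)<2^{p(\tilde x)}$ for some polynomial $p$.

The class $\FOM$ consists of the properties of nonempty binary words $W$
expressed by sentences of the following language. Variables range over
$1,\ldots,|W|$. The atomic formulas are $s\leq t$, $s\langle t-1\rangle=1$
and ``the $t$-th symbol of $W$ is $1$'', where each of $s,t$ is a variable,
$1$ or $|W|$. One may use the connectives, $\exists$, $\forall$, and the
quantifier ``for more than half of the values''. Put
\[
\CODE(u_1,\ldots,u_k)=01\,s_1\,01\,s_2\,01\ldots01\,s_k\,01,
\]
where $s_j$ is the binary notation of $u_j$ with every digit written twice
(empty if $u_j=0$). A numerical predicate is in $\FOM^N$ if it is an $\FOM$
property of the code of its arguments. A function $f(x_1,\ldots,x_k)$ is in
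$\FFOM$ if the predicate $f(\tilde x)\langle y\rangle=1$ is in $\FOM^N$ and
$f(\tilde x)\leq2^{p([\log_2x_1],\ldots,[\log_2x_k])}$ for some polynomial $p$.

\begin{known}[\cite{bis,hab}]
$\FOM^N$ and $\FFOM$ are the predicates and functions of DLOGTIME-uniform
$\TC$ with binary arguments; in particular, the order of the arguments is
immaterial. The class $\FFOM$ is closed under superposition and contains the
constants and the functions
\[
x+y,\quad x\dm y,\quad xy,\quad x\wedge y,\quad [x/y],\quad
\pow(x,y,z)=x^{\min(y,[\log_2z])}.
\]
\end{known}

\subsubsection*{Main results}

The three theorems below are due to Volkov and are numbered as in
\cite{volkov}. Let
\[
T=\{x+1,\quad xy,\quad x\dm y,\quad x\wedge y,\quad [x/y]\},
\qquad [T]^0_{2^x}=[T]^0_{x^y}=[T].
\]
The class $[T]^{r+1}_{2^x}$ is generated from the functions $g$ and $2^g$,
where $g\in[T]^r_{2^x}$, by applying the operations of $T$. The class
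$[T]^{r+1}_{x^y}$ is generated from $[T]^r_{x^y}$ by applying the operations
of $T$ and the operations $f\mapsto f^g$, where $g\in[T]^r_{x^y}$. In both
cases variables may be permuted, identified or added. The superscript $1$ is
omitted.

\begin{theorem}\label{th:xs}
$\XS=[T]_{2^x}=[T]_{x^y}$.
\end{theorem}

Let $T_0=\{x+y,\ x\dm y,\ x\wedge y,\ [x/y]\}$, and put
$T'=T_0\cup\{2^{[\log_2x]^2}\}$, $T''=T_0\cup\{x^{[\log_2y]}\}$.

\begin{theorem}\label{th:ffom}
$\FFOM=[T']=[T'']$.
\end{theorem}

Let $\Pol^0$ be the set of polynomials and $\Pol^{r+1}=\{2^m:m\in\Pol^r\}$.
Consider functions $f$ bounded by a member of $\Pol^{r+1}$. Such a function
is in $\XS^r$ if
\[
f(\tilde x)\langle y\rangle=g(\tilde x,y,m(\tilde x))
\quad\text{for some } g\in\Sk,\ m\in\Pol^r,
\]
and it is in $\FFOM^{r+1}$ if
\[
f(\tilde x)\langle y\rangle=\chi\bigl(\rho(\tilde x,y,2^{m(\tilde x)})\bigr)
\quad\text{for some } \rho\in\FOM^N,\ m\in\Pol^r.
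\]

\begin{theorem}\label{th:hier}
$\XS^r=[T]^{r+1}_{2^x}=[T]^{r+1}_{x^y}=\FFOM^{r+1}$ for every $r\geq0$.
\end{theorem}

Theorems \ref{th:xs} and \ref{th:hier} are proved together in
Section~\ref{sec:height}, and Theorem~\ref{th:ffom} in
Section~\ref{sec:ffom}.

\section{The Class $\XS$ and Formulas of Bounded Height}\label{sec:height}

\subsection{The Inclusions $[T]^{r+1}_{x^y}\subseteq\FFOM^{r+1}\subseteq\XS^r$}

\begin{stat}\label{st:basic}
Every function of $\Sk$ is bounded by a polynomial. The set $\Sk_*$ contains
$x<y$ and is closed under connectives and bounded quantifiers. The class
$\Sk$ contains all polynomials and the functions $[x/y]$, $\len(x)$,
$x\langle y\rangle$.
\end{stat}

\begin{proof}
Superposition and bounded summation preserve polynomial bounds. We have
\begin{equation}\label{eq:plus}
xy=\sum_{t<x}y,\qquad x+y=(x+1)(y+1)\dm(xy+1),\qquad
\chi(x<y)=1\dm(1\dm(y\dm x)).
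\end{equation}
Negation is $1\dm\chi$ and conjunction is a product. A bounded sum counts the
witnesses of a predicate, which gives bounded quantifiers. The number $[x/y]$
counts the $t\leq x$ with $0<ty\leq x$. A positive $z$ is a power of two if
and only if it has no odd divisor above $1$, and $\len(x)$ counts the powers
of two up to $x$. Finally, $x\langle y\rangle=1$ if and only if some power of
two $z\leq x$ has exactly $y+1$ divisors and $[x/z]$ is odd.
\end{proof}

\begin{stat}\label{st:logic}
For each $\rho\in\FOM^N$ there is an expression with value
$\chi(\rho(u_1,\ldots,u_k))$ for all $u_1,\ldots,u_k$, built by superposition
and bounded summation from functions of $\Sk$, the numbers $\len(u_j)$ and the
functions $t\mapsto u_j\langle t\rangle$.
\end{stat}

\begin{proof}
Put $e_0=2$ and $e_j=e_{j-1}+2\len(u_j)+2$. The word $\CODE(u_1,\ldots,u_k)$
has length $e_k$. Its $t$-th symbol is $1$ if and only if $t$ is one of the
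$e_j$ or, for some $j\geq1$,
\[
e_{j-1}<t\leq e_j-2\quad\text{and}\quad
u_j\bigl\langle[(e_j-2-t)/2]\bigr\rangle=1.
\]
By Statement~\ref{st:basic}, all atomic formulas therefore have expressions
of the required kind, and connectives preserve this property. For a
quantifier, count the witnesses in $1,\ldots,e_k$ by a bounded sum and compare
the count with $0$, $e_k$ or $[e_k/2]$.
\end{proof}

\begin{stat}\label{st:upper}
$[T]^{r+1}_{x^y}\subseteq\FFOM^{r+1}\subseteq\XS^r$.
\end{stat}

\begin{proof}
The functions bounded by members of $\Pol^r$ are closed under sums and
products. This follows by induction on $r$, since $2^a+2^b$ and $2^a2^b$ are
at most $2^{a+b+1}$. Also $f\leq2^a$ and $g\leq b$ imply $f^g\leq2^{ab}$.
Hence, for every $r$, each function of $[T]^r_{x^y}$ is bounded by a member of
$\Pol^r$.

Let $f\in[T]^{r+1}_{x^y}$. It is given by a formula over $T$ and $x^y$ in
which every exponent defines a function of $[T]^r_{x^y}$. Choose
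$m\in\Pol^r$ bounding all these exponents. Replace each power $u^v$ by
$\pow(u,v,z)$, with a new variable $z$. By Theorem~A the new formula defines
a function $h(\tilde x,z)\in\FFOM$. At $z=2^{m(\tilde x)}$ no subformula
changes its value, so $f(\tilde x)=h(\tilde x,2^{m(\tilde x)})$. Thus
$f\in\FFOM^{r+1}$.

For the second inclusion, let $\rho\in\FOM^N$. The lengths and digits of
$x_j$ and $y$ are given by functions of $\Sk$, and so are $\len(2^z)=z+1$ and
$2^z\langle t\rangle=\chi(t=z)$. By Statement~\ref{st:logic},
$g(\tilde x,y,z)=\chi(\rho(\tilde x,y,2^z))$ is in $\Sk$. This is the
function required in the definition of $\XS^r$.
\end{proof}

\subsection{Coordinatewise Computation of Skolem Elementary Functions}

Let $n\geq1$, $w\geq2$ and $B=2^w$. The \emph{vector} of length $n$ with
entries $a_0,\ldots,a_{n-1}$ is the number
\[
\langle a_i\rangle=\sum_{i<n}a_iB^i.
\]
On vectors with entries below $B$, the operation $\wedge$ acts entry by entry.

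\begin{defn}
A \emph{term} is an expression built by the operations
$+,\ \dm,\ \cdot,\ \wedge,\ [\,/\,]$ from variables $X_1,X_2,\ldots$ and
powers $2^{q(n,w)}$, where $q$ is a polynomial.
\end{defn}

The variables $X_j$ thus never occur in exponents. Constants and remainders
are expressible by terms. A term remains a term when terms are substituted
for the $X_j$ or when $n$ is replaced by $nw$. We use the ordinary minus and
fraction signs when the result is a nonnegative integer.

For $K\geq2$ and $l\geq1$ put
\begin{align*}
\one(K,l)&=\sum_{j<l}K^j=\frac{K^l-1}{K-1},\\
\ind(K,l)&=\sum_{j<l}jK^j=\rem\bigl(K\cdot\one(K,l)^2,\ K^l\bigr)
\qquad(l\leq K).
\end{align*}
The last equality holds because, for $j<l$, the coefficient of $K^j$ in the
expansion of $K\cdot\one(K,l)^2$ is $j$, and $j<K$. Both functions are given
by terms whenever $K$ and $K^l$ are. Put $U=\one(B,n)=\langle1\rangle$ and
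\[
\mask_n(Y,X)=(B-1)\cdot
\left(\left[\frac{(X+(B/2-1)U)\dm Y}{B/2}\right]\wedge U\right).
\]

\begin{stat}\label{st:mask}
If $x_i,y_i<B/2$ and $z_i<B$ for all $i<n$, then
\[
\langle z_i\rangle\wedge\mask_n(\langle y_i\rangle,\langle x_i\rangle)
=\langle z_i\cdot\chi(y_i<x_i)\rangle.
\]
\end{stat}

\begin{proof}
The numerator is the vector with entries $x_i-y_i+B/2-1$. Each entry lies in
$[0,B)$, and its digit of weight $B/2$ is $\chi(y_i<x_i)$. Division by $B/2$
and conjunction with $U$ give $\langle\chi(y_i<x_i)\rangle$. So the $i$-th
entry of the mask consists of $w$ ones if $y_i<x_i$, and is zero otherwise.
\end{proof}

\begin{defn}
A polynomially bounded function $f(x_1,\ldots,x_k)$ is \emph{vectorizable} if
there are a term $F$ and a polynomial $p$ such that
\[
F(\langle a_{1i}\rangle,\ldots,\langle a_{ki}\rangle,n,w)
=\langle f(a_{1i},\ldots,a_{ki})\rangle
\]
for all $n\geq1$, all $c$, all entries $a_{ji}\leq c$ and all $w\geq p(c)$.
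\end{defn}

The bound on $w$ does not depend on the length $n$. This is what allows the
next proof to lengthen the vectors while keeping $w$ fixed.

\begin{stat}\label{st:vector}
Every function of $\Sk$ is vectorizable.
\end{stat}

\begin{proof}
We use induction on the construction of $f$. The polynomial $p$ can always be
increased. At each step we may therefore assume that $w$ exceeds $1$, $c$,
and the values on arguments up to $c$ of the finitely many functions
involved. Recall also that $w\leq B/2$.

\emph{1. Initial functions.} For $0$, the projection $x_j$ and $x+1$, take
the terms $0$, $X_j$ and $X+U$. For $x\dm y$ take $(X\wedge L)\dm(Y\wedge L)$
with $L=\mask_n(Y,X)$, and apply Statement~\ref{st:mask}.

\emph{2. Superposition.} Let $f=h(g_1,\ldots,g_m)$. Since projections are
available, this case includes the operations on variables. Let
$H,G_1,\ldots,G_m$ and $p_0,p_1,\ldots,p_m$ be the terms and polynomials for
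$h,g_1,\ldots,g_m$. Let the polynomial $q(c)$ bound all the $g_j$ on arguments
up to $c$. Take
\[
F=H(G_1,\ldots,G_m,n,w),\qquad p(c)=p_0(q(c))+p_1(c)+\ldots+p_m(c).
\]

\emph{3. Bounded summation.} Let $f(x,\tilde z)=\sum_{y<x}g(y,\tilde z)$, let
$G$ be the term for $g$, and take $p$ at least as large as the polynomial for
$g$. The given vectors are $X=\langle x_i\rangle$ and
$Z_j=\langle z_{ji}\rangle$, $1\leq j\leq k$. Write
$\tilde z_i=(z_{1i},\ldots,z_{ki})$ and put
\begin{equation}\label{eq:table}
Q=B^n,\qquad R=\one(Q,w),\qquad Y=U\cdot\ind(Q,w),\qquad L=\mask_{nw}(Y,XR).
\end{equation}
These are terms, since $Q=2^{nw}$ and $Q^w=2^{nw^2}$. Here $U$ has length
$n$, while the mask is formed for length $nw$.

Regard a vector of length $nw$ as a table whose cell $(y,i)$, for $y<w$ and
$i<n$, holds the coefficient of $Q^yB^i$. In this cell the vectors $XR$,
$Z_jR$ and $Y$ hold $x_i$, $z_{ji}$ and $y$ respectively. As $x_i,y<B/2$,
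conjunction with $L$ keeps the cells with $y<x_i$ and clears the others. In
particular, all entries of $Y\wedge L$ are at most $c$. So the induction
hypothesis applies to $Y\wedge L,Z_1R,\ldots,Z_kR$ with the same $c$ and $w$.
Since $x_i<w$ and the values of $g$ are below $B$, it gives
\[
V:=G(Y\wedge L,Z_1R,\ldots,Z_kR,nw,w)\wedge L
=\sum_{i<n}\ \sum_{y<x_i}g(y,\tilde z_i)\,Q^yB^i.
\]
Modulo $Q-1$ every $Q^y$ equals $1$, so
$V\equiv\langle f(x_i,\tilde z_i)\rangle$. The entries of this last vector
are below $B/2$, so it is less than $(B-1)U=Q-1$. Hence we can take
$F=\rem(V,Q-1)$.
\end{proof}

\subsection{The Inclusion $\XS^r\subseteq[T]^{r+1}_{2^x}$}

\begin{stat}\label{st:digits}
For each vectorizable function $g(x_1,\ldots,x_k,y)$ there are a term $H$ and
a polynomial $p$ with the following property. If $n\geq1$, $N<2^n$ and
$N\langle y\rangle=g(\tilde x,y)$ for all $y<n$, then
\[
N=H(\tilde x,n,w)\quad\text{for every } w\geq p(x_1+\ldots+x_k+n).
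\]
\end{stat}

\begin{proof}
Let $G$ and $p$ be the term and polynomial for $g$, with $p(c)>c$. Then
$w>n$, and
\[
G(x_1U,\ldots,x_kU,\ind(B,n),n,w)=\sum_{y<n}N\langle y\rangle B^y
\equiv\sum_{y<n}N\langle y\rangle2^y=N\pmod{B-2}.
\]
As $N<2^n\leq B/2\leq B-2$, we can take for $H$ the remainder of the
left-hand side modulo $B-2$.
\end{proof}

\begin{stat}\label{st:lower}
$\XS^r\subseteq[T]^{r+1}_{2^x}$.
\end{stat}

\begin{proof}
The class $[T]$ contains the constants, the projections (as $x\wedge x=x$)
and, by \eqref{eq:plus}, addition. Hence $[T]^r_{2^x}$ contains $\Pol^r$ and
is closed under applying polynomials.

Let $f(\tilde x)\langle y\rangle=g(\tilde x,y,m(\tilde x))$ and
$f(\tilde x)\leq2^{m'(\tilde x)}$, where $g\in\Sk$ and $m,m'\in\Pol^r$. By
Statement~\ref{st:vector} we may apply Statement~\ref{st:digits} to
$g(\tilde x,y,z)$, treating $z$ as one more of the $x_j$. We get
\[
f(\tilde x)=H(\tilde x,m(\tilde x),n,w),\quad\text{where}\quad
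n=m'(\tilde x)+1,\quad w=p(x_1+\ldots+x_k+m(\tilde x)+n).
\]
Every exponent $q(n,w)$ in $H$ is now a function of $[T]^r_{2^x}$, and so are
the $x_j$ and $m$. Therefore $f\in[T]^{r+1}_{2^x}$.
\end{proof}

\subsection{Proof of Theorems \ref{th:xs} and \ref{th:hier}}

Since $2\in[T]$, induction on $r$ gives $[T]^r_{2^x}\subseteq[T]^r_{x^y}$.
Together with Statements \ref{st:upper} and \ref{st:lower} this yields
\[
\XS^r\subseteq[T]^{r+1}_{2^x}\subseteq[T]^{r+1}_{x^y}
\subseteq\FFOM^{r+1}\subseteq\XS^r,
\]
which is Theorem~\ref{th:hier}. As $\Sk$ contains all polynomials,
$\XS^0=\XS$. So the case $r=0$ is Theorem~\ref{th:xs}.\qed

\begin{conseq}
$\Sk$ is the set of polynomially bounded functions in $[T]_{2^x}$.
\end{conseq}

\begin{proof}
Statement~\ref{st:basic} gives $\Sk\subseteq\XS$ and the polynomial bound.
Conversely, if $f\in\XS$ and $f(\tilde x)\leq p(\tilde x)$, then
\[
f(\tilde x)=\sum_{v\leq p(\tilde x)}v\cdot
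\chi\bigl((\forall t<p(\tilde x))\ v\langle t\rangle=f(\tilde x)\langle t\rangle\bigr)
\in\Sk.\qedhere
\]
\end{proof}

\section{A Superposition Basis in $\FFOM$}\label{sec:ffom}

\subsection{Some Functions of the Class $[T']$}\label{sec:functions}

Write $\lambda(x)=2^{[\log_2x]^2}$. For a tuple $\tilde A=(A_1,\ldots,A_k)$
put
\[
\tau=\tau(\tilde A)=2\,[\log_2(A_1+\ldots+A_k+2)]^2.
\]
Then $\tau\geq2$, and $\tau\geq\len(A_j)$ for all $j$.

\begin{stat}\label{st:exp}
The class $[T']$ contains the constants, $xy$, $\tau$, and $2^{q(\tau)}$ for
every polynomial $q$.
\end{stat}

\begin{proof}
The constants come from $0=x\dm x$ and $1=\lambda(0)$. Let
$D=\lambda(4(x+y))$. We claim that
\[
xy=\bigl[D/[[D/x]/y]\bigr].
\]
If $xy=0$, both sides vanish. Otherwise put $l=[\log_2(x+y)]$, so that
$D=2^{(l+2)^2}\geq2^{4(l+1)}>(xy)^2$. Then $d=[[D/x]/y]=[D/(xy)]$ is at least
$xy$, and $D=d\cdot xy+e$ with $0\leq e<xy\leq d$. Hence $[D/d]=xy$.

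Let $E$ be the set of functions $u(\tilde A)$ with $2^u\in[T']$. It contains
the constants and $\tau/2$, and is closed under addition. With $u$ and $v$ it
contains $2uv$, because
\[
2^{2uv}=\frac{\lambda(2^u2^v)}{\lambda(2^u)\,\lambda(2^v)}.
\]
By induction $\tau^s/2\in E$ for all $s\geq1$, so $q(\tau)\in E$. Finally,
$\tau<2^\tau-1$, and therefore $\tau=\rem(\one(2^\tau,\tau),2^\tau-1)$.
\end{proof}

\subsection{Functions with Parameters}

Regard $A_1,\ldots,A_k$ as parameters, and put
$\sigma_j(x)=\sum_{y<x}A_j\langle y\rangle$. Let $\Sk(\tilde A)$ be defined
like $\Sk$, with the additional initial functions $\sigma_1,\ldots,\sigma_k$.
A member of $\Sk(\tilde A)$ is given by one construction for all values of
$\tilde A$. Since $\sigma_j(x)\leq x$, it has a polynomial bound independent
of $\tilde A$.

We now allow the $A_j$ as further variables in terms. In the definition of a
vectorizable function and in Statement~\ref{st:digits} we add the hypothesis
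$A_1,\ldots,A_k<2^{w-1}$. The term and the polynomial must be the same for
all $\tilde A$.

\begin{stat}\label{st:param}
With these conventions every function of $\Sk(\tilde A)$ is vectorizable and
satisfies the conclusion of Statement~\ref{st:digits}.
\end{stat}

\begin{proof}
The proofs of Statements \ref{st:vector} and \ref{st:digits} never change $w$,
so they preserve the added hypothesis. It remains to vectorize $\sigma_j$.
Write $A=A_j$, and take $Q,R,L$ from \eqref{eq:table}. We claim that
\[
C:=\bigl(A\cdot\one(Q/2,w)\bigr)\wedge R=\sum_{y<w}A\langle y\rangle Q^y.
\]
This is a term, since $(Q/2)^w=Q^w/B$. Put $s=nw$, so that $Q=2^s$ and
$A<2^{s-1}$. The product consists of $w$ blocks of $s-1$ digits, each holding
$A$. Conjunction with $R$ selects the positions $ys=y(s-1)+y$ for $y<w$. If
$y<s-1$, this position is digit $y$ of block $y$, which is
$A\langle y\rangle$. Otherwise $y=w-1=s-1$, the position lies beyond the last
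block, and the digit is $0=A\langle w-1\rangle$. The claim follows.

Thus $UC$ holds $A\langle y\rangle$ in cell $(y,i)$. As in the summation step
of Statement~\ref{st:vector}, for $w>c$ we obtain
$\rem((UC)\wedge L,\,Q-1)=\langle\sigma_j(x_i)\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{th:ffom}}

In $[T'']$ we have $1=x^{[\log_2(x\dm x)]}$, hence the constant $2$ and
$\lambda(x)=(2^{[\log_2x]})^{[\log_2x]}$. Also $x^{[\log_2y]}=\pow(x,y,y)$. By
Theorem~A, $[T']\subseteq[T'']\subseteq\FFOM$.

Conversely, let $f(\tilde A)\in\FFOM$. For every $\ell\geq\max_j\len(A_j)$,
\[
A_j\langle t\rangle=\sigma_j(t+1)\dm\sigma_j(t),\qquad
\len(A_j)=\sum_{t<\ell}\chi\bigl(\sigma_j(t)<\sigma_j(\ell)\bigr).
\]
Apply Statement~\ref{st:logic} to the predicate
$f(\tilde A)\langle y\rangle=1$. It gives a function
$g(\ell,y)\in\Sk(\tilde A)$ equal to $f(\tilde A)\langle y\rangle$ for all
such $\ell$, in particular for $\ell=\tau$. Let $H$ and $p$ be given for $g$
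by Statement~\ref{st:param}, with $p(c)>c$. Choose $n\geq1$ to be a
polynomial in $\tau$ with $f(\tilde A)<2^n$, and put $w=p(\tau+n)$. Then
$A_j<2^\tau\leq2^{w-1}$, so
\[
f(\tilde A)=H(\tau,\tilde A,n,w).
\]
Every power in $H$ now has the form $2^{q(\tau)}$. By
Statement~\ref{st:exp}, $f\in[T']$.\qed

\end{document}
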